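\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem*{notation}{Notation}

\title[A Sharp Threshold for the Trotter Formula]{A Sharp Threshold for Norm
Convergence of the Trotter Formula for Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ichinose, Neidhardt and Zagrebnov proved that the Trotter product formula for a
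form sum converges in operator norm at the rate $n^{1-2\alpha}$ under a
fractional domain condition of order $\alpha \in (\frac12,1)$, provided that one
of the two forms is subordinate to the other. The necessity of subordination was
left open. We settle this problem for Schr\"odinger operators $-\Delta+V$ with
$0 \leq V \in L^1_{loc}(\R^d)$: in every dimension, subordination can be dropped
if and only if $\alpha \geq \frac34$. The proof adapts the diagonalisation that
J.~Bailey introduced for the Kato square root problem with potential. The
threshold comes from a rigidity theorem for non-negative subharmonic functions.
That theorem also shows that harmonic measure in $\R^d$ always has infinite
$(d-1)$-energy, and that killing Brownian motion at $n$ equally spaced times
produces an error of order at least $n^{-1/2}$ in every bounded open set.
\end{abstract}

\maketitle

\section{Introduction}
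\label{sec:intro}

Fix $d \geq 1$ and a non-negative potential $V \in L^1_{loc}(\R^d)$. The form
$$
\mathfrak{l}[u,w] := \int_{\R^d} \nabla u \cdot \overline{\nabla w} + V u \overline{w} \, dx,
\qquad u, \, w \in H^1(\R^d) \cap D(V^{\frac12}),
$$
is closed and densely defined in $L^2(\R^d)$. Its self-adjoint operator will be
written $L = -\Delta+V$. By a theorem of Kato \cite{Kato}, the products
$(e^{t\Delta/n}e^{-tV/n})^n$ converge strongly to $e^{-tL}$, as do their
symmetrised versions. Our subject is the error in operator norm,
\begin{align*}
E_V(t,n) := {}& \big\Vert (e^{t\Delta/n}e^{-tV/n})^n - e^{-tL} \big\Vert \\
&+ \big\Vert (e^{-tV/2n}e^{t\Delta/n}e^{-tV/2n})^n - e^{-tL} \big\Vert.
\end{align*}

If $D(L) = D(\Delta) \cap D(V)$, then $E_V(t,n) = O(n^{-1})$ by the theorem of
Ichinose, Tamura, Tamura and Zagrebnov \cite{ITTZ}. When $L$ is only a form sum,
the strongest general result is the following.

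\begin{thm}[Ichinose--Neidhardt--Zagrebnov, \cite{INZ}]
\label{thm:INZ}
Let $A$ and $B$ be non-negative self-adjoint operators with densely defined form
sum $C$. Suppose that
\begin{equation}
\label{eqtn:Fractional}
D(C^\alpha) \subset D(A^\alpha) \cap D(B^\alpha)
\end{equation}
for some $\alpha \in (\frac12,1)$, and that
\begin{equation}
\label{eqtn:Subordination}
D(A^{\frac12}) \subset D(B^{\frac12}).
\end{equation}
Then the Trotter products and the symmetrised Trotter products converge to
$e^{-tC}$ in norm with error $O(n^{1-2\alpha})$, uniformly for $t$ in bounded sets.
\end{thm}

No counterpart of \eqref{eqtn:Subordination} is needed when $\alpha = 1$. Whether
it is needed for $\alpha < 1$ is recorded as an open problem in
\cite[Sec.~2.4]{NSZ}. For Schr\"odinger operators it is a serious restriction. It
requires $V$ to be form bounded with respect to the Laplacian, and so excludes
every potential that tends to infinity at infinity.

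By the closed graph theorem, the pair $(-\Delta,V)$ satisfies
\eqref{eqtn:Fractional} exactly when the quantity
$$
N_\alpha(V) := \sup_{0 \neq u \in D(L^\alpha)}
\frac{\big( \norm{(-\Delta)^\alpha u}^2 + \norm{V^\alpha u}^2 \big)^{\frac12}}{\norm{(1+L)^\alpha u}}
$$
is finite. The main theorem determines the exponents for which this condition is
sufficient on its own.

\begin{thm}[Trotter without Subordination]
\label{thm:Main}
Let $d \geq 1$.
\begin{enumerate}[(i)]
\item Let $\frac34 \leq \alpha < 1$ and $N, \, T > 0$. There is a constant
$C = C(d,\alpha,N,T)$ such that every $0 \leq V \in L^1_{loc}(\R^d)$ with
$N_\alpha(V) \leq N$ satisfies
$$
\sup_{0 \leq t \leq T} E_V(t,n) \leq C n^{1-2\alpha} \qquad \text{for all } n \geq 1.
$$
\item There is a locally bounded $V \geq 0$ on $\R^d$ with $N_\alpha(V) < \infty$
for every $\alpha \in (\frac12,\frac34)$, for which each of the two terms in
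$E_V(t,n)$ is at least $1-e^{-t/2}$ for all $t > 0$ and $n \geq 1$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (i) gives the rate $n^{1-q}$ for all potentials in the reverse H\"older class
$RH_q$ with $\frac32 \leq q < 2$ (Corollary \ref{cor:RH}). It has no analogue for
abstract pairs of operators (Remark \ref{rmk:Abstract}), so its proof has to use
properties of the Laplacian.
\end{rmk}

The method comes from Bailey's work on the Kato square root problem with
potential \cite{Bailey}, whose hypothesis is a homogeneous form of the condition
$N_\alpha(V) < \infty$. There the potential is placed beside the gradient in a
single column $\Gamma$, so that $L = \Gamma^*\Gamma$. The coupled resolvent
$P_\tau := (1+\tau\Gamma\Gamma^*)^{-1}$ is then compared with a diagonal one,
\begin{equation}
\label{eqtn:Gamma}
\Gamma := \begin{pmatrix} V^{\frac12} \\ \nabla \end{pmatrix}, \qquad
\mathcal{P}_\tau := \begin{pmatrix} (1+\tau V)^{-1} & 0 \\ 0 & (1-\tau\Delta)^{-1} \end{pmatrix}.
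\end{equation}
Bailey shows that the surplus regularity $\alpha > \frac12$ allows $P_\tau$ to be
exchanged for $\mathcal{P}_\tau$ inside a square function.

The Trotter formula makes the same exchange. An exact time step of length $\tau$
is governed by $\Gamma^*P_\tau\Gamma$ and a split time step by
$\Gamma^*\mathcal{P}_\tau\Gamma$. Here, however, we need the inequality
$$
\Gamma^*P_\tau\Gamma \leq C(1+\Gamma^*\mathcal{P}_\tau\Gamma)
$$
at each fixed scale, and this can fail. A very thin and very high wall in $V$ acts
on $L$ as a Dirichlet condition while the split step hardly sees it. Solutions
have a corner at a flat wall, and a corner just fails to belong to $H^{3/2}$. The
main difficulty is to exclude walls of every other shape, fractal ones included.
We do so by proving that a non-negative subharmonic function $v \in H^{3/2}_{loc}$
with $v \Delta v = 0$ is harmonic.

Section \ref{sec:Prelim} collects background material. Section \ref{sec:Diagonal}
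states a uniform truncation theorem for potentials and derives from it the
diagonalisation and part (i) of Theorem \ref{thm:Main}. The truncation theorem is
proved in Section \ref{sec:Truncation}, which is the core of the paper. Section
\ref{sec:Applications} contains the proof of part (ii) and three applications.
Section \ref{sec:Literature} compares the results and methods with earlier work.

\section{Preliminaries}
\label{sec:Prelim}

Unlabelled norms are $L^2$-norms or the corresponding operator norms. For a
non-negative self-adjoint operator $S$ and $\tau > 0$, set
$$
S[u] := \Vert S^{\frac12}u \Vert^2 \qquad \text{and} \qquad S_\tau := S(1+\tau S)^{-1}.
$$
Inequalities between such operators are meant in the sense of forms. We write
$a \wedge b := \min\{a,b\}$ and $B_r := B(0,r)$. The mean of a function $f$ over
the ball $B(x,r)$ is denoted by $m_rf(x)$.

\subsection{Resolvents and Rescaling}

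Set $R_V := (1-\Delta+V)^{-1}$. We use the standard facts that $C_c^\infty(\R^d)$
is a core for $\mathfrak{l}$ (see \cite{Simon}) and that
$$
0 \leq R_Vf \leq R_{V'}f \qquad \text{whenever } f \geq 0 \text{ and } 0 \leq V' \leq V.
$$
For $x \in \R^d$ and $s > 0$, define $V^{x,s}(y) := s^2V(x+sy)$. The pair
$(-\Delta,V^{x,s})$ is unitarily equivalent to $(-s^2\Delta,s^2V)$. Hence
\begin{equation}
\label{eqtn:Scaling}
E_V(s^2,n) = E_{V^{x,s}}(1,n) \quad \text{and} \quad
N_\alpha(V^{x,s}) \leq \max\{1,s^{2\alpha}\} N_\alpha(V).
\end{equation}

\begin{lem}
\label{lem:Continuity}
Let $g \in L^2$ be real. If $0 \leq V_k \to V$ in $L^1_{loc}$, then
$\ip{R_{V_k}g}{g} \to \ip{R_Vg}{g}$.
\end{lem}

\begin{proof}
The number $\ip{R_Vg}{g}$ is the maximum of $2\ip{g}{f}-\norm{f}^2-\mathfrak{l}[f,f]$
over real $f$. Testing with $f \in C_c^\infty$ gives lower semicontinuity. The
maximisers for $V_k$ are bounded in $H^1$. Along a subsequence they converge
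weakly in $H^1$ and almost everywhere, and $V_k \to V$ almost everywhere. Fatou's
lemma then gives upper semicontinuity.
\end{proof}

The next lemma will be used to check \eqref{eqtn:Fractional} in examples.

\begin{lem}
\label{lem:Schur}
Let $S$ and $T$ be non-negative self-adjoint operators and $0 < \beta < 1$. Suppose
that $\Vert T^\beta f \Vert \leq C\lambda^{\beta-1}\norm{(\lambda+S)f}$ for all
$f \in D(S)$ and $\lambda \geq 1$. Then $D(S^\alpha) \subset D(T^\alpha)$ for
$0 < \alpha < \beta$.
\end{lem}

\begin{proof}
For $j \geq 0$, let $E_j$ and $F_j$ be the spectral projections of $1+S$ and $1+T$
for $[2^j,2^{j+1})$. The hypothesis with $\lambda = 2^j$ gives
$\norm{F_iE_j} \leq C'(1 \wedge 2^{\beta(j-i)})$. The $(i,j)$ block of
$(1+T)^\alpha(1+S)^{-\alpha}$ therefore decays geometrically in $\abs{i-j}$, and
Schur's test applies.
\end{proof}

\subsection{Measures of Finite Energy}

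Functions in $H^1_{loc}$ are identified with their quasi-continuous
representatives. An inequality between two such functions that holds almost
everywhere on an open set holds there outside a set of capacity zero. A
non-negative distribution $\nu \in H^{-1}_{loc}$ is a Radon measure that vanishes
on sets of capacity zero, and $\ip{\nu}{f} = \int f \, d\nu$ for real, compactly
supported $f \in H^1$. If $\nu \in H^{-1}(\R^d)$, the restriction on the support
is unnecessary. See \cite[Sec.~2.1--2.2]{FOT}. We need the following form of
Kato's inequality.

\begin{lem}
\label{lem:Kato}
Let $f \in H^1_{loc}(U)$ be real and suppose that $\Delta f \geq h-\nu$, where
$h \in L^2_{loc}(U)$ and $0 \leq \nu \in H^{-1}_{loc}(U)$. Then
$\Delta f_+ \geq \one_{\{f>0\}}(h-\nu)$.
\end{lem}

\begin{proof}
Let $0 \leq \chi \in C_c^\infty(U)$ and $\theta := (f_+/\varepsilon) \wedge 1$. Since
$\nabla f \cdot \nabla\theta \geq 0$,
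$$
-\int \theta \, \nabla f \cdot \nabla\chi \, dx \geq \ip{\Delta f}{\chi\theta}
\geq \int \chi\theta h \, dx - \int \chi\theta \, d\nu.
$$
Now let $\varepsilon \to 0$.
\end{proof}

Both sides of the conclusion lie in $H^{-1}_{loc}$, so it may be tested against
any non-negative, compactly supported function in $H^1$. We shall also use one
result on level sets.

\begin{prop}[\cite{APR}]
\label{prop:Level}
If $u$ and $\Delta u$ are locally integrable, then $\Delta u = 0$ almost everywhere
on $\{u = 0\}$.
\end{prop}

\section{Diagonalisation and the Product Formula}
\label{sec:Diagonal}

\begin{notation}
Throughout this section and the next, fix $\alpha \in [\frac34,1)$ and $N > 0$. Set
$$
\rho := 2\alpha-1, \qquad
\cC := \{ 0 \leq V \in L^1_{loc}(\R^d) : N_\alpha(V) \leq N \}.
$$
By \eqref{eqtn:Scaling}, $\cC$ is invariant under $V \mapsto V^{x,s}$ for
$x \in \R^d$ and $0 < s \leq 1$. The constant implicit in $\lesssim$ depends only
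on $d$, $\alpha$ and $N$.
\end{notation}

The restriction $\alpha \geq \frac34$ enters only through the following theorem,
whose proof occupies Section \ref{sec:Truncation}.

\begin{thm}[Uniform Truncation]
\label{thm:Truncation}
We have
$$
\lim_{M \to \infty} \, \sup_{V \in \cC} \norm{R_{V \wedge M}-R_V} = 0.
$$
\end{thm}

\subsection{The Diagonal Operator}

Let $V \in \cC$ and $A := -\Delta$. With the operators in \eqref{eqtn:Gamma}, we
have $\Gamma^*P_\tau\Gamma = L_\tau$ and $\Gamma^*\mathcal{P}_\tau\Gamma = K_\tau$
as forms, where
$$
K_\tau := A_\tau+V_\tau.
$$
The energy lost in passing from $L$ to $K_\tau$ is the form
$$
\mathfrak{d}_\tau[u,w] := \ip{(1-\mathcal{P}_\tau)\Gamma u}{\Gamma w}
= \mathfrak{l}[u,w]-\ip{K_\tau u}{w}.
$$
It satisfies $0 \leq \mathfrak{d}_\tau \leq \mathfrak{l}$. For $x \geq 0$,
$$
\frac{\tau x^2}{(1+\tau x)^2} \leq x-\frac{x}{1+\tau x} \leq \tau^\rho x^{2\alpha}.
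$$
Applying this to each component separately gives, for $u \in D(L)$,
\begin{equation}
\label{eqtn:Defect}
\tau\norm{A_\tau u}^2+\tau\norm{V_\tau u}^2 \leq \mathfrak{d}_\tau[u,u]
\leq N^2\tau^\rho\norm{(1+L)^\alpha u}^2.
\end{equation}

\begin{lem}
\label{lem:Consistency}
For $u \in D(L)$, $w \in L^2$ and $\tau > 0$,
$$
\abs{\ip{(L-K_\tau)u}{w}} \lesssim
\big( \tau^{\frac\rho2}\norm{(1+L)^\alpha u}+\tau^{\frac12}\norm{Lu} \big) L_\tau[w]^{\frac12}.
$$
\end{lem}

\begin{proof}
Write $w = w'+w''$ with $w' := \one_{[0,1/\tau]}(L)w$. Then
$L[w']+\tau^{-1}\norm{w''}^2 \leq 2L_\tau[w]$. The contribution of $w'$ is
$\abs{\mathfrak{d}_\tau[u,w']} \leq \mathfrak{d}_\tau[u,u]^{1/2}L[w']^{1/2}$. That of
$w''$ is at most $(\norm{Lu}+\norm{A_\tau u}+\norm{V_\tau u})\norm{w''}$. Both are
controlled by \eqref{eqtn:Defect}.
\end{proof}

Define
$$
\delta(\tau) := \sup_{V \in \cC} \norm{(1+K_\tau)^{-1}-R_V}.
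$$
The operator inside the norm is non-negative, since $K_\tau \leq L$.

\begin{lem}
\label{lem:Qualitative}
$\delta(\tau) \to 0$ as $\tau \to 0$.
\end{lem}

\begin{proof}
Let $Y := V \wedge M$. Since $V_\tau \geq (1+\tau M)^{-1}Y$, we have
$(1+K_\tau)^{-1} \leq (1+A_\tau+Y)^{-1}+\tau M$. Moreover,
$$
(1+A_\tau+Y)^{-1}-R_Y = \tau \big[ (1+A_\tau+Y)^{-1}A_\tau \big] \big[ AR_Y \big],
$$
and each bracket has norm at most $2+M$. Thus
$$
\delta(\tau) \leq \sup_{V \in \cC}\norm{R_{V \wedge M}-R_V}+\tau M+\tau(2+M)^2.
$$
Let $\tau \to 0$ and then apply Theorem \ref{thm:Truncation}.
\end{proof}

\subsection{Diagonalisation at a Fixed Scale}

The scale invariance of $\cC$ converts this qualitative statement into the
inequality announced in the introduction.

\begin{thm}
\label{thm:Diagonal}
For $V \in \cC$ and $0 < \sigma \leq 1$, we have $L_\sigma \lesssim 1+K_\sigma$.
\end{thm}

\begin{proof}
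Let $\varepsilon \in (0,\frac14]$, to be fixed below, and choose
$\theta \in (0,\varepsilon]$ with $\delta(\theta) \leq \varepsilon$. As
$L_\sigma \leq \sigma^{-1}$, we may assume that $\sigma \leq \varepsilon$. Set
$\lambda := \varepsilon/\sigma \geq 1$ and $\tau := \theta/\lambda \leq \sigma$. The
bound $\delta(\theta) \leq \varepsilon$, applied to $V^{0,s}$ with
$s^2 = 1/\lambda$, reads
$$
(\lambda+K_\tau)^{-1} \leq (\lambda+L)^{-1}+\sigma.
$$
Taking inverses gives
\begin{equation}
\label{eqtn:Weak}
L_\sigma \leq (\lambda+L)_\sigma \leq \lambda+K_\tau.
\end{equation}
It remains to remove the large term $\lambda$. Write $w \in L^2$ as $v+z$, where
$v := \one_{[0,4\lambda]}(L)w$.

For the high frequencies, note that $x/(1+\sigma x) \geq 2\lambda$ when
$x \geq 4\lambda$. Hence $\lambda\norm{z}^2 \leq \frac12L_\sigma[z]$, and
\eqref{eqtn:Weak} yields $L_\sigma[z] \leq 2K_\tau[z] \leq 4K_\tau[w]+4L[v]$. Since
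$K_\tau \leq (\sigma/\tau)K_\sigma$, it follows that
\begin{equation}
\label{eqtn:High}
L_\sigma[w] = L_\sigma[v]+L_\sigma[z] \leq \frac{4\varepsilon}{\theta}K_\sigma[w]+5L[v].
\end{equation}

For the low frequencies, we have $L[v] \leq 2L_\sigma[w]$ and
$$
\sigma^\rho\norm{(1+L)^\alpha v}^2+\sigma\norm{Lv}^2
\leq \big( (5\varepsilon)^\rho+4\varepsilon \big) \big( \norm{v}^2+L[v] \big).
$$
Now $L[v] = \ip{K_\sigma v}{w}+\ip{(L-K_\sigma)v}{w}$. The modulus of the first term
is at most $\frac12L[v]+\frac12K_\sigma[w]$, and Lemma \ref{lem:Consistency} applies
to the second. Therefore
$$
L[v] \leq K_\sigma[w]+C\varepsilon^{\frac\rho2}\big( \norm{w}^2+L_\sigma[w] \big),
$$
with $C$ independent of $\varepsilon$. Insert this into \eqref{eqtn:High} and fix
$\varepsilon$ so that $5C\varepsilon^{\rho/2} \leq \frac12$.
\end{proof}

\begin{cor}
\label{cor:Resolvent}
$\delta(\tau) \lesssim \tau^\rho$ for $0 < \tau \leq 1$.
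\end{cor}

\begin{proof}
Let $\norm{f} = 1$, $u := R_Vf$ and $w := (1+K_\tau)^{-1}f-u$. Then
$(1+K_\tau)w = (L-K_\tau)u$. Lemma \ref{lem:Consistency} and Theorem
\ref{thm:Diagonal} give
$$
(1+K_\tau)[w] \lesssim \tau^{\frac\rho2}L_\tau[w]^{\frac12}
\lesssim \tau^{\frac\rho2}(1+K_\tau)[w]^{\frac12},
$$
so that $(1+K_\tau)[w] \lesssim \tau^\rho$. Since $f = (1+K_\tau)(w+u)$, we conclude
from \eqref{eqtn:Defect} that
$\ip{w}{f} = (1+K_\tau)[w]+\mathfrak{d}_\tau[u,u] \lesssim \tau^\rho$.
\end{proof}

\subsection{From Resolvents to Products}

\begin{proof}[Proof of Theorem \ref{thm:Main}(i)]
By \eqref{eqtn:Scaling}, after enlarging $N$, it is enough to treat $t = 1$ and
$V \in \cC$. Set $\tau := 1/n$ and
$$
F := e^{-\tau V/2}e^{-\tau(1+A)}e^{-\tau V/2}, \qquad G := e^{-\tau(1+A)}e^{-\tau V}.
$$
Both operators have norm at most $e^{-\tau}$, and $F \geq 0$. We must show that $F^n$
and $G^n$ lie within $O(\tau^\rho)$ of $e^{-1-L}$. Introduce
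$$
a := \tanh\frac{\tau(1+A)}{2}, \quad b := \tanh\frac{\tau V}{2}, \quad
c := (1-b^2)^{\frac12}, \quad X := \frac{2}{\tau}(a+b).
$$
The inequalities $y/(1+y) \leq 2\tanh(y/2) \leq y$ show that
$$
(1+\tau)^{-2}(1+K_\tau) \leq (1+A)_\tau+V_\tau \leq X \leq 1+L.
$$
Hence $\norm{X^{-1}-R_V} \lesssim \tau^\rho$ by Corollary \ref{cor:Resolvent}.

Since $G = (1+a)^{-1}(1-a)(1-b)(1+b)^{-1}$, we have
$$
(1+a)(1-G)(1+b) = \tau X.
$$
Summing the geometric series for $F$ therefore gives
\begin{align*}
(1-F)^{-1} &= 1+e^{-\tau V/2}(1-G)^{-1}e^{-\tau(1+A)}e^{-\tau V/2} \\
&= 1+e^{-\tau V/2}(1+b)(\tau X)^{-1}(1-a)e^{-\tau V/2}.
\end{align*}
Substitute $1-a = 1+b-\frac{\tau}{2}X$ and $e^{-\tau V/2}(1+b) = c$. With
$S := (1-F)/\tau$, the result is
$$
S^{-1} = cX^{-1}c+\frac{\tau}{2}(1+b).
$$
We have $0 \leq 1-c \leq 1-e^{-\tau V/2} \lesssim \tau V_\tau$ pointwise, and
$1-e^{-y} \lesssim y/(1+y)$ for $y \geq 0$. So \eqref{eqtn:Defect} gives
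\begin{equation}
\label{eqtn:Outer}
\norm{(1-c)R_V}+\big\Vert (1-e^{-\tau V/2})R_V \big\Vert
+\big\Vert (1-e^{-\tau(1+A)})R_V \big\Vert \lesssim \tau^\alpha \leq \tau^\rho.
\end{equation}
Consequently $\norm{S^{-1}-R_V} \lesssim \tau^\rho$.

The spectra of $S^{-1}$ and $R_V$ lie in $[0,2]$, where $y \mapsto e^{-1/y}$ agrees
with a function in $C_c^\infty(\R)$. Such functions are operator Lipschitz, by
Fourier inversion and Duhamel's formula. Thus
$\norm{e^{-S}-e^{-1-L}} \lesssim \tau^\rho$. Since
$\vert y^n-e^{-n(1-y)} \vert \leq 1/n$ on $[0,1]$, the estimate for $F^n$ follows.

Finally,
$$
G^n = e^{-\tau(1+A)}e^{-\tau V/2}F^{n-1}e^{-\tau V/2}
$$
and $\norm{F^{n-1}-F^n} \leq 1/n$. We may thus replace $F^{n-1}$ by $e^{-1-L}$ and
then remove the three outer factors using \eqref{eqtn:Outer}, at a total cost of
$O(\tau^\rho)$.
\end{proof}

\section{Truncation Estimates}
\label{sec:Truncation}

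Theorem \ref{thm:Truncation} will be proved by compactness. The limit of a sequence
of potentials can contain an obstacle that no bounded truncation detects. This
obstacle may be thin, like a wall, or it may fill a set of positive measure. After
proving a rigidity theorem we exclude the two cases in turn. Apart from its
invariance, the only property of $\cC$ that is used is the estimate
\begin{equation}
\label{eqtn:Regularity}
\norm{u}_{H^{3/2}}+\Vert V^{\frac34}u \Vert \lesssim \norm{(1+L)u},
\qquad V \in \cC, \ u \in D(L).
\end{equation}

\subsection{Rigidity of Subharmonic Functions}

\begin{thm}[Rigidity]
\label{thm:Rigidity}
Let $U \subset \R^d$ be open and let $v \in H^1_{loc}(U)$ satisfy $v \geq 0$ and
$\nu := \Delta v \geq 0$. Suppose that
\begin{equation}
\label{eqtn:Flat}
\liminf_{r \to 0} \frac1r \int_K m_rv \, d\nu = 0
\end{equation}
for every compact $K \subset U$. Then $\nu = 0$.
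\end{thm}

\begin{proof}
Since $v \leq m_rv$, the hypothesis implies that $v = 0$ $\nu$-almost everywhere.
Fix a unit vector $e$. We claim that $(\partial_ev)_+$ has non-negative Laplacian.

Let $0 \leq \varphi \in C_c^\infty(U)$ have support $K$, and let $M > 0$. For small
$r$, define near $K$ the functions
$$
z := \frac{m_rv(\cdot+re)-v}{r} \qquad \text{and} \qquad
\psi := \varphi \wedge Mv = \varphi-(\varphi-Mv)_+.
$$
As $m_rv$ is subharmonic, $\Delta z \geq -\nu/r$. Two applications of Lemma
\ref{lem:Kato} give
$$
\Delta z_+ \geq -\frac{\nu}{r} \qquad \text{and} \qquad
\Delta\psi \leq \one_{\{\varphi \leq Mv\}}\Delta\varphi+M\one_K\nu.
$$
Test the first inequality with $\psi$, which vanishes $\nu$-almost everywhere. Test
the second with $z_+$, cut off outside a neighbourhood of $K$. This gives
$$
0 \leq -\int \nabla z_+ \cdot \nabla\psi \, dx
\leq \int_{\{\varphi \leq Mv\}} z_+\Delta\varphi \, dx+M\int_K z_+ \, d\nu.
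$$
We have $z_+ \leq 2^dr^{-1}m_{2r}v$, so by \eqref{eqtn:Flat} the last integral tends
to zero along some sequence $r \to 0$. Also $z \to \partial_ev$ in $L^2(K)$. Hence
$$
\int_{\{\varphi \leq Mv\}} (\partial_ev)_+\Delta\varphi \, dx \geq 0.
$$
Let $M \to \infty$. Since $\nabla v = 0$ almost everywhere on $\{v = 0\}$, the claim
follows.

A non-negative function in $L^2_{loc}$ with non-negative Laplacian belongs to
$H^1_{loc}$, by Caccioppoli's inequality for its mollifications. Taking for $e$ the
coordinate vectors and their negatives, we find that $v \in H^2_{loc}(U)$. Thus
$\nu$ is a function, and it vanishes almost everywhere on $\{v = 0\}$. As $\nu$ is
carried by this set, $\nu = 0$.
\end{proof}

\begin{cor}
\label{cor:Rigidity}
Let $v \in H^{3/2}_{loc}(U)$ satisfy $v \geq 0$, $\nu := \Delta v \geq 0$ and
$\int v \, d\nu = 0$. Then $v$ is harmonic.
\end{cor}

\begin{proof}
The Fourier multiplier of $m_r-1$ is bounded by a multiple of
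$(r\abs{\xi})^2 \wedge 1$. By dominated convergence,
\begin{equation}
\label{eqtn:LittleO}
\norm{m_rf-f}_{H^{1/2}} = o(r) \qquad \text{for every } f \in H^{3/2}(\R^d).
\end{equation}
For $0 \leq \chi \in C_c^\infty(U)$ we have $\chi\nu \in H^{-1/2}$. Therefore
$\int \chi \, m_rv \, d\nu = \ip{\chi\nu}{m_rv-v} = o(r)$, and Theorem
\ref{thm:Rigidity} applies.
\end{proof}

The function $\abs{x_1}$ shows that the exponent $\frac32$ cannot be lowered.

\subsection{Limits of Potentials}

For the rest of this section, let $g(x) := e^{-\abs{x}^2}$.

\begin{deff}
A sequence $(V_k)$ in $\cC$ is said to have \emph{limit} $(u,W)$ if the following
hold. The functions $u_k := R_{V_k}g$ converge weakly to $u$ in $H^{3/2}$. For each
$M \in \N$, the functions $V_k \wedge M$ converge weak-$*$ in $L^\infty$ to some
$W_M$. Finally, $W = \sup_M W_M$, with values in $[0,\infty]$.
\end{deff}

By \eqref{eqtn:Regularity}, every sequence in $\cC$ has a subsequence with a limit.
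Since $0 \leq u_k \leq R_0g \leq 1$, Rellich's theorem shows that $u_k \to u$ in
$L^2$, and hence in $H^1$ by interpolation. It follows that
$$
\mu := g-(1-\Delta)u \in H^{-1/2}
$$
is the $H^{-1}$-limit of $V_ku_k$. In particular $\mu \geq 0$, and
$\int \chi u \, d\mu = \lim_k \int \chi V_ku_k^2 \, dx$ for $\chi \in C_c^\infty$. Now
$$
0 \leq V_k-V_k \wedge M \leq M^{-\frac12}V_k^{\frac32},
$$
and $\int V_k^{3/2}u_k^2 \, dx \lesssim 1$ by \eqref{eqtn:Regularity}. Letting
$k \to \infty$ and then $M \to \infty$, we obtain
\begin{equation}
\label{eqtn:uMu}
u \, d\mu = Wu^2 \, dx,
\end{equation}
with the convention $\infty \cdot 0 = 0$. This determines $\mu$ on $\{u > 0\}$.

\subsubsection{Thin Obstacles}

\begin{prop}
\label{prop:Thin}
For every limit $(u,W)$, the measure $\mu$ is absolutely continuous. Its density is
$Wu$ on $\{u > 0\}$ and $g$ on $\{u = 0\}$.
\end{prop}

\begin{proof}
The second statement follows from the first, together with \eqref{eqtn:uMu} and
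Proposition \ref{prop:Level}. Let $\mu = \mu_a+\mu_s$ be the Lebesgue decomposition
and suppose that $\mu_s \neq 0$. By \eqref{eqtn:uMu}, $u = 0$ $\mu_s$-almost
everywhere.

\emph{Step 1: choice of a point.} Since $0 \leq \mu_s \leq \mu$ and Bessel kernels
are positive, $\mu_s \in H^{-1/2}$. By \eqref{eqtn:LittleO},
$$
\int m_ru \, d\mu_s = \ip{\mu_s}{m_ru-u} = o(r).
$$
Hence $\sum_{j \geq 0} 2^{j/2}m_{2^{-j}}u$ is finite $\mu_s$-almost everywhere. By
this and the differentiation theorem for Radon measures, there is a point $x$ for
which $m(r) := m_ru(x)$ satisfies
\begin{equation}
\label{eqtn:Point}
\frac{m(r)}{r^{1/2}} \to 0 \qquad \text{and} \qquad
\frac{r^d+\mu_a(B(x,r))}{\mu(B(x,r))} \to 0
\end{equation}
as $r \to 0$. Testing the definition of $\mu$ with a cutoff function gives
$\mu(B(x,r)) \lesssim r^d+r^{d-2}m(2r)$. Therefore
\begin{equation}
\label{eqtn:Lower}
m(r)/r^2 \to \infty \qquad \text{as } r \to 0.
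\end{equation}

\emph{Step 2: choice of scales.} The function $p(s) := \max\{s^{1/2},s^2\}$
satisfies $p(ss') \leq p(s)p(s')$. For large $j \in \N$, let $r_j$ maximise
$m(r)/p(jr)$ over $0 < r \leq 1$. The maximum exists by \eqref{eqtn:Point}. It is at
least $m(1/j)$ and at most $(jr_j)^{-2}$, so $r_j \to 0$ by \eqref{eqtn:Lower}.
Maximality gives $m(sr_j) \leq p(s)m(r_j)$ whenever $sr_j \leq 1$. For large $j$,
the functions $v_j := u(x+r_j\,\cdot)/m(r_j)$ thus satisfy
\begin{equation}
\label{eqtn:Means}
m_{1/4}v_j(0) \leq \tfrac12, \qquad m_1v_j(0) = 1, \qquad m_4v_j(0) \leq 16.
\end{equation}

\emph{Step 3: compactness.} We have $\Delta v_j = \nu_j+f_j$, where
$$
\nu_j(E) := \frac{r_j^{2-d}}{m(r_j)}\mu(x+r_jE) \qquad \text{and} \qquad
\norm{f_j}_\infty \leq \frac{r_j^2}{m(r_j)} \to 0.
$$
By \eqref{eqtn:Means} and the sub-mean value inequality, the $v_j$ are uniformly
bounded on $B_3$. Testing with a cutoff function shows that the masses $\nu_j(B_2)$
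are bounded too.

Fix $\chi \in C_c^\infty(B_3)$ equal to $1$ on $B_2$. For $0 < r \leq 1$, the function
$h := u_k(x+r\,\cdot)$ is in the domain of $L' := -\Delta+V_k^{x,r}$, and
$\abs{L'h} \leq r^2$. Moreover,
$$
L'(\chi h) = \chi L'h-2\nabla\chi \cdot \nabla h-h\Delta\chi.
$$
As $V_k^{x,r} \in \cC$, estimate \eqref{eqtn:Regularity} and Caccioppoli's inequality
give
$$
\norm{\chi h}_{H^{3/2}} \lesssim \norm{h}_{L^2(B_3)}+r^2.
$$
Take $r = r_j$, let $k \to \infty$ and divide by $m(r_j)$. This shows that
$(\chi v_j)$ is bounded in $H^{3/2}$. Along a subsequence, $v_j$ converges strongly
in $H^1(B_2)$ to some $0 \leq v \in H^{3/2}(B_2)$, and $\nu_j$ converges in
$H^{-1}(B_2)$ to $\nu := \Delta v \geq 0$.

\emph{Step 4: contradiction.} The function $v_j$ vanishes almost everywhere for the
singular part of $\nu_j$. By \eqref{eqtn:Point}, the absolutely continuous part of
$\nu_j$ has mass $o(1)$ in $B_2$. Hence, for $\varphi \in C_c^\infty(B_2)$,
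$$
\int \varphi v \, d\nu = \lim_{j \to \infty} \int \varphi v_j \, d\nu_j = 0.
$$
By Corollary \ref{cor:Rigidity}, $v$ is harmonic in $B_2$. But \eqref{eqtn:Means}
gives $m_{1/4}v(0) \leq \frac12$ and $m_1v(0) = 1$, contradicting the mean value
property.
\end{proof}

\subsubsection{Obstacles of Positive Measure}

\begin{lem}
\label{lem:NoKilling}
There is no sequence $(V_k)$ in $\cC$ for which both $V_k$ and $R_{V_k}g$ tend to zero
locally in measure.
\end{lem}

\begin{proof}
Set $\Phi_0 := \ip{R_0g}{g} > 0$. First consider any sequence in $\cC$ that tends to
zero locally in measure and has a limit $(u,W)$. Then $W = 0$, and Proposition
\ref{prop:Thin} gives $u = R_0(g\one_{\{u>0\}})$. The kernel of $R_0$ is strictly
positive, so either $u = 0$ or $u = R_0g$. In particular,
\begin{equation}
\label{eqtn:Dichotomy}
\ip{u}{g} \in \{0,\Phi_0\}.
\end{equation}

Now suppose that a sequence as in the statement exists. Since
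$0 \leq R_{V_k}g \leq R_0g$, we have $R_{V_k}g \to 0$ in $L^2$. By positivity,
$R_{V_k}f \to 0$ whenever $f/g$ is bounded, and so $R_{V_k} \to 0$ strongly.

Choose $\ell_k \to \infty$ so slowly that $f_k := \one_{B_{\ell_k}}(V_k \wedge 1)$
tends to zero in $L^1$. By the weak type estimate for the Hardy--Littlewood maximal
function, there are Lebesgue points $x_k \in B_1$ of $V_k$ with
$$
\varepsilon_k := \sup_{r>0} m_rf_k(x_k) \to 0.
$$
Let $\Phi_k(s)$ be the value of $\ip{R_Vg}{g}$ at $V = V_k^{x_k,s}$. By Lemma
\ref{lem:Continuity}, $\Phi_k$ is continuous on $(0,1]$ and tends to $\Phi_0$ as
$s \to 0$. On the other hand $\Phi_k(1) \to 0$ as $k \to \infty$, because the
translates $g(\cdot-x_k)$ lie in a compact subset of $L^2$. For large $k$ there is
therefore $s_k \in (0,1)$ with $\Phi_k(s_k) = \frac12\Phi_0$.

The potentials $V_k' := V_k^{x_k,s_k}$ belong to $\cC$, and
$m_\ell(V_k' \wedge 1)(0) \leq \varepsilon_k$ whenever $\ell+1 \leq \ell_k$. So they
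tend to zero locally in measure. Any limit of a subsequence has
$\ip{u}{g} = \frac12\Phi_0$, contrary to \eqref{eqtn:Dichotomy}.
\end{proof}

\begin{prop}
\label{prop:Thick}
For every limit $(u,W)$, we have $W = \infty$ almost everywhere on $\{u = 0\}$.
\end{prop}

\begin{proof}
Otherwise the set $Z := \{u = 0, \, W \leq M\}$ has a density point $x$ for some $M$.
For integers $j \geq 2$ and $\ell \geq 1$, let $\theta_{j,\ell}$ be the proportion of
$B(x,\ell/j)$ that lies outside $Z$. Then $\theta_{j,\ell} \to 0$ as $j \to \infty$. Set
$$
V_{k,j} := V_k^{x,1/j} \in \cC \qquad \text{and} \qquad u_{k,j} := j^2u_k(x+\cdot/j).
$$
Since $W_{j^2} \leq W \wedge j^2$ and $u_k \to u$ in $L^2$,
$$
\lim_{k \to \infty} m_\ell(V_{k,j} \wedge 1)(0) \leq \frac{M}{j^2}+\theta_{j,\ell},
\qquad \lim_{k \to \infty} m_\ell(u_{k,j} \wedge 1)(0) \leq \theta_{j,\ell}.
$$
If $k = k(j)$ grows fast enough, both $V_{k,j}$ and $u_{k,j}$ therefore tend to zero
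locally in measure as $j \to \infty$. However,
$$
(j^{-2}-\Delta+V_{k,j})u_{k,j} = g(x+\cdot/j) \geq e^{-2\abs{x}^2}g,
$$
and so $0 \leq R_{V_{k,j}}g \leq e^{2\abs{x}^2}u_{k,j}$. This contradicts Lemma
\ref{lem:NoKilling}.
\end{proof}

\subsection{Proof of the Truncation Theorem}

We first show that
$$
\eta(M) := \sup_{V \in \cC} \ip{(R_{V \wedge M}-R_V)g}{g} \to 0
\qquad \text{as } M \to \infty.
$$
Let $V_k \in \cC$ and $M_k \to \infty$. After passing to a subsequence, $(V_k)$ has a
limit $(u,W)$, and $w_k := R_{V_k \wedge M_k}g$ converges to some $w \geq 0$ weakly in
$H^1$ and strongly in $L^2$. It suffices to prove that $\ip{g}{w} \leq \ip{g}{u}$.
Define
$$
\mathfrak{q}[f,h] := \int \nabla f \cdot \nabla h+fh+Wfh \, dx.
$$
For fixed $M$ and large $k$,
$$
\int \abs{\nabla w_k}^2+w_k^2+(V_k \wedge M)w_k^2 \, dx \leq \ip{g}{w_k}.
$$
Letting $k \to \infty$ and then $M \to \infty$ gives $\mathfrak{q}[w,w] \leq \ip{g}{w}$.
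In the same way, $\mathfrak{q}[u,u] \leq \ip{g}{u}$. In particular $Ww^2$ is
integrable, so $w = 0$ almost everywhere on $\{u = 0\}$ by Proposition
\ref{prop:Thick}. Proposition \ref{prop:Thin} now yields
$$
\ip{g}{w} = \ip{(1-\Delta)u}{w}+\int w \, d\mu = \mathfrak{q}[u,w]
\leq \ip{g}{u}^{\frac12}\ip{g}{w}^{\frac12}.
$$
Hence $\eta(M) \to 0$.

It remains to pass to the operator norm. Let $V \in \cC$ and
$D := R_{V \wedge M}-R_V$. Then $0 \leq D \leq R_0$ as operators, and also
$0 \leq Df \leq R_0f$ pointwise when $f \geq 0$. For $0 < \varepsilon \leq 1$, let $\Pi$
be the orthogonal projection onto the functions that are constant on each cube
$Q_i := \varepsilon(i+[0,1)^d)$, $i \in \Z^d$. By the Poincar\'e inequality,
$$
\Vert D^{\frac12}(1-\Pi) \Vert \leq \Vert R_0^{\frac12}(1-\Pi) \Vert
= \Vert (1-\Pi)R_0^{\frac12} \Vert \lesssim \varepsilon.
$$
The matrix of $\Pi D\Pi$ has the non-negative entries
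$\varepsilon^{-d}\ip{D\one_{Q_i}}{\one_{Q_j}}$. They are bounded by the corresponding
entries $\kappa(i-j)$ for $R_0$, and $\sum_i \kappa(i) = 1$. They are also bounded by
$e^{2d}\varepsilon^{-d}\eta(M)$. On the diagonal this follows from
$\one_{Q_i} \leq e^dg(\cdot-\varepsilon i)$ and the translation invariance of $\cC$, and
off the diagonal from the Cauchy--Schwarz inequality. Schur's test gives
$$
\norm{D} \lesssim \varepsilon^2+\sum_{i \in \Z^d} \kappa(i) \wedge \big( e^{2d}\varepsilon^{-d}\eta(M) \big).
$$
The right-hand side does not depend on $V$. Letting $M \to \infty$ and then
$\varepsilon \to 0$ proves Theorem \ref{thm:Truncation}. \qed

\section{Sharpness and Applications}
\label{sec:Applications}

In this section, implicit constants may depend on the fixed data of each example.

\subsection{Thin Walls}

\begin{proof}[Proof of Theorem \ref{thm:Main}(ii)]
Suppose first that $d = 1$. For $k \in \Z$, let $\delta_k := (2+\abs{k})^{-1}$ and
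$J_k := [k,k+\delta_k]$, and set
$$
V := \sum_{k \in \Z} \delta_k^{-2}\one_{J_k}.
$$
On $I = [k,k+1]$ we have $\int_I V \geq 2$, and so
$$
\int_I \abs{u}^2 \leq 2\min_I \abs{u}^2+2\int_I \abs{u'}^2
\leq \int_I V\abs{u}^2+2\int_I \abs{u'}^2.
$$
Thus $L \geq \frac12$ and $\Vert e^{-tL} \Vert \leq e^{-t/2}$. On the other hand,
$V(\cdot+k) \to 0$ locally in measure as $k \to \infty$. For fixed $t$ and $n$, the
translates of either Trotter product therefore converge strongly to $e^{t\Delta}$.
Both products then have norm one, which proves the lower bound.

To check the domain condition, let $u \in D(L)$ be real, $\lambda \geq 1$ and
$\frac12 < \beta < \frac34$. Set $\ell := \lambda^{-1/2}$ and
$Y := \norm{(\lambda+L)u}$. Partition $\R$ into half-open intervals $I$ of length
$\ell$ and put
$$
Y_I := \norm{Lu}_{L^2(5I)}+\lambda\norm{u}_{L^2(5I)},
\qquad \text{so that} \qquad \sum_I Y_I^2 \lesssim Y^2.
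$$
Test Kato's inequality $V\abs{u} \leq \abs{u}''+\abs{Lu}$ with a cutoff function for
$3I$. This bounds the first term in
\begin{equation}
\label{eqtn:Wall}
\int_{3I} V\abs{u}+\int_{3I} \abs{u''}+\sup_{3I} \abs{u'} \lesssim \ell^{\frac12}Y_I.
\end{equation}
The second is then bounded because $u'' = Vu-Lu$, and the third because
$\sup_{3I}\abs{u'} \lesssim \int_{3I}(\abs{u''}+\ell^{-2}\abs{u})$.

For $\abs{h} \leq \ell$, it follows that
$$
\norm{u'(\cdot+h)-u'}^2 \leq 2\abs{h}\sum_I \sup_{3I}\abs{u'}\int_{3I}\abs{u''}
\lesssim \abs{h}\ell Y^2.
$$
For $\abs{h} > \ell$ we use $\norm{u'}^2 \leq \ell^2Y^2$ instead. Hence
$$
\Vert (-\Delta)^\beta u \Vert^2 \simeq \int_\R \norm{u'(\cdot+h)-u'}^2\abs{h}^{1-4\beta} \, dh
\lesssim \lambda^{2\beta-2}Y^2.
$$

On the walls with $\delta_k > \ell$ we have $V \leq \lambda$, so together they
contribute at most $\lambda^{2\beta-2}Y^2$ to $\Vert V^\beta u \Vert^2$. If
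$\delta_k \leq \ell$ and $k \in I$, then $J_k \subset 3I$ and \eqref{eqtn:Wall} gives
$$
\sup_{J_k}\abs{u} \leq \delta_k\int_{J_k} V\abs{u}+\delta_k\sup_{J_k}\abs{u'}
\lesssim \delta_k\ell^{\frac12}Y_I.
$$
Such a wall contributes at most a multiple of
$\delta_k^{3-4\beta}\ell Y_I^2 \leq \lambda^{2\beta-2}Y_I^2$, and each $I$ contains at
most one integer. Therefore $\Vert V^\beta u \Vert \lesssim \lambda^{\beta-1}Y$. Lemma
\ref{lem:Schur} now shows that $N_\alpha(V) < \infty$ for all $\alpha < \frac34$.

For $d \geq 2$, take the potential $V(x_1)$. Then $L$ is the sum of the
one-dimensional operator and the non-negative Laplacian in the other variables. The
two summands commute, so the domain condition follows from the spectral theorem. The
proof of the lower bound is unchanged.
\end{proof}

\begin{rmk}
\label{rmk:Abstract}
For abstract pairs no threshold below $1$ exists. Let $T$ be multiplication by $x$
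on $\mathcal{K} := L^2([1,\infty);dx/x)$. Let $S$ be the operator obtained by
restricting the form of $T$ to the functions with $\int f \, dx/x = 0$. These are
closed in the form domain and dense in $\mathcal{K}$. Each $f \in D(S)$ satisfies
$xf = Sf+c$ for a constant $c$, and taking norms over $[\lambda,e\lambda]$ gives
$\abs{c} \lesssim \norm{(\lambda+S)f}$ for $\lambda \geq 1$. Using this identity for
$x > \lambda$, we obtain the hypothesis of Lemma \ref{lem:Schur} for every
$\beta < 1$.

On $\mathcal{K} \oplus \mathcal{K}$, let $A := S \oplus T$, and let $B^{(k)}$ be its
conjugate by the rotation through the angle $1/k$. The form sum is $2(S \oplus S)$ for
every $k \geq 1$. It commutes with rotations, so \eqref{eqtn:Fractional} holds
uniformly in $k$ for each $\alpha < 1$. For fixed $t > 0$ and $n$, the Trotter products
tend to $e^{-2tA} \neq e^{-2t(S \oplus S)}$ as $k \to \infty$. Norm convergence thus
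fails for the direct sum over $k$.
\end{rmk}

\subsection{Reverse H\"older Potentials}

The class $RH_q$ consists of the non-negative $V \in L^q_{loc}$ for which
$(m_rV^q)^{1/q} \leq C \, m_rV$ at all points and for all radii.

\begin{cor}
\label{cor:RH}
If $V \in RH_q$ with $\frac32 \leq q < 2$, then $E_V(t,n) = O(n^{1-q})$, uniformly for
$t$ in bounded sets.
\end{cor}

\begin{proof}
Let $S$ be either $-\Delta$ or $V$. Since $1+V \in RH_q$, the operator $S(1+L)^{-1}$
is bounded on $L^{p_1}$ for all $p_1 > q$ sufficiently close to $q$, by
\cite[Thm.~1.1]{ABA}. The imaginary powers of $S$ and of $1+L$ are bounded on $L^p$
for $1 < p < \infty$, with at most exponential growth \cite{Cowling}. Set
$\alpha := q/2$ and define $p_0$ by $\frac12 = \frac{\alpha}{p_1}+\frac{1-\alpha}{p_0}$.
For $p_1$ close to $q$ we have $1 < p_0 < \infty$. Stein interpolation for
$S^z(1+L)^{-z}$, between $L^{p_0}$ on $\mathrm{Re}\,z = 0$ and $L^{p_1}$ on
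$\mathrm{Re}\,z = 1$, gives $N_\alpha(V) < \infty$. Apply Theorem \ref{thm:Main}(i).
\end{proof}

For instance, $V(x) = \abs{x}^{-a}+x^2$ on $\R$ with $\frac12 \leq a < \frac23$ belongs
to $RH_q$ for $1 < q < 1/a$. This potential is not form bounded, and
$D(L) \not\subset D(V)$. Thus neither Theorem \ref{thm:INZ} nor \cite{ITTZ} applies
to it.

\subsection{Killing at Discrete Times}

For a potential equal to $0$ on an open set $\Omega$ and to $\infty$ elsewhere, the
Trotter product describes Brownian motion that is killed only if it is found outside
$\Omega$ at one of $n$ equally spaced times. The rigidity theorem shows that no choice
of boundary can make the error smaller than $n^{-1/2}$, which is the rate attached to
$\alpha = \frac34$. Let $\Delta_\Omega$ be the Dirichlet Laplacian.

\begin{thm}
\label{thm:Killing}
Let $\Omega \subset \R^d$ be any non-empty bounded open set and let $t > 0$. Then
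$$
\liminf_{n \to \infty} \, n^{\frac12} \big\Vert (e^{t\Delta/n}\one_\Omega)^n-e^{t\Delta_\Omega}\one_\Omega \big\Vert > 0.
$$
\end{thm}

\begin{proof}
Let $\phi \geq 0$ be a normalised eigenfunction for the first eigenvalue $\lambda$ of
$-\Delta_\Omega$, extended by zero. Testing its equation with
$\chi \cdot ((\phi/\varepsilon) \wedge 1)$, as in Lemma \ref{lem:Kato}, shows that
$\nu := \Delta\phi+\lambda\phi \geq 0$ on $\R^d$. We have $\ip{\nu}{\phi} = 0$, and
$\nu \neq 0$ because $\Delta$ has no eigenfunction in $L^2(\R^d)$. Theorem
\ref{thm:Rigidity}, applied to $\phi(x)e^{\sqrt{\lambda}y}$ on $\R^{d+1}$, therefore
gives $\int m_r\phi \, d\nu \gtrsim r$ for all small $r$. By Plancherel's theorem and
the inequality $y(y \wedge 1) \lesssim e^{-y}-1+y$,
\begin{align*}
r \lesssim \ip{\nu}{m_r\phi-\phi}
&\lesssim \int \abs{\xi}^2 \big( (r\abs{\xi})^2 \wedge 1 \big) \vert\widehat{\phi}(\xi)\vert^2 \, d\xi \\
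&\lesssim r^{-2}\big( \ip{e^{r^2\Delta}\phi}{\phi}-1+r^2\lambda \big).
\end{align*}
Take $r^2 = \tau := t/n$. Jensen's inequality for the spectral measure of the
non-negative operator $\one_\Omega e^{\tau\Delta}\one_\Omega$ gives, for large $n$,
$$
\ip{(e^{\tau\Delta}\one_\Omega)^n\phi}{\phi} \geq \ip{e^{\tau\Delta}\phi}{\phi}^n
\geq (1-\tau\lambda+c\tau^{\frac32})^n \geq e^{-t\lambda}+c'n^{-\frac12},
$$
where $c, \, c' > 0$.
\end{proof}

\subsection{Harmonic Measure}

\begin{thm}
\label{thm:Harmonic}
Let $\omega$ be the harmonic measure of a bounded domain $\Omega \subset \R^d$,
$d \geq 2$, with pole $x_0 \in \Omega$. For every open set $U$ with $\omega(U) > 0$,
$$
\int_U\int_U \frac{d\omega(x) \, d\omega(y)}{\abs{x-y}^{d-1}} = \infty.
$$
\end{thm}

\begin{proof}
We may assume that $x_0 \notin U$. The Green function with pole $x_0$ extends to a
non-negative subharmonic function $v$ on $\R^d \setminus \{x_0\}$ with
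$\Delta v = \omega$. It vanishes on $\partial\Omega$ outside a polar set, and hence
$\omega$-almost everywhere (see \cite{AG}). Being non-negative and subharmonic, $v$
lies in $H^1_{loc}(U)$. If $v(x) = 0$ and $B(x,r) \subset U$, then Jensen's formula
gives
$$
m_rv(x) \lesssim \int_0^r \frac{\omega(B(x,s))}{s^{d-1}} \, ds
\leq r\int_{B(x,r)} \frac{d\omega(y)}{\abs{x-y}^{d-1}}.
$$
If the double integral were finite, \eqref{eqtn:Flat} would follow by dominated
convergence. Theorem \ref{thm:Rigidity} would then give $\omega(U) = 0$.
\end{proof}

\section{Literature Comparison}
\label{sec:Literature}

Norm estimates for the Trotter formula go back to Rogava \cite{Rogava}. For
Schr\"odinger operators they were developed by Helffer \cite{Helffer} and by Ichinose
and Takanobu \cite{ITak}, under pointwise smoothness and growth assumptions on $V$.
Self-adjoint operator sums were treated in full in \cite{IT,ITTZ}. Condition
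\eqref{eqtn:Fractional} was introduced by Neidhardt and Zagrebnov \cite{NZ1} together
with a smallness assumption, which \cite{INZ} relaxed to \eqref{eqtn:Subordination}.
Tamura \cite{Tamura} showed that the exponent $2\alpha-1$ is optimal in the abstract
setting and that form sums need not converge in norm at all. His counterexample does
not decide whether \eqref{eqtn:Fractional} suffices, as \cite{NSZ} records. Recent
rates for singular potentials, such as those of \cite{BGSL}, concern unitary groups
acting on sufficiently regular vectors.

From \cite{Bailey} we have taken the column $\Gamma$, the diagonal resolvent
$\mathcal{P}_\tau$, and the componentwise use of fractional powers to make
$1-\mathcal{P}_\tau$ small at low frequencies. Estimate \eqref{eqtn:Defect} and Lemma
\ref{lem:Consistency} correspond to Propositions 4.1--4.3 there, and Theorem
\ref{thm:Diagonal} is a fixed-scale counterpart of Theorem 4.1 there. The two theorems
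have different ranges. In our normalisation the square function version holds for all
$\alpha > \frac12$, while Theorem \ref{thm:Main}(ii) shows that the fixed-scale version
fails for $\alpha < \frac34$.

Several other devices are borrowed. The reduction of product formulas to resolvent
estimates is the operator-norm form of Chernoff's method \cite{NZ2,IT}, and comparison
with a sum of bounded approximants already appears in \cite{Kato}. The factorisation of
$1-G$ is that of the Peaceman--Rachford scheme, and Corollary \ref{cor:Resolvent} is a
duality argument of Aubin--Nitsche type. That limits of potentials can contain hard
obstacles is a basic feature of the theory of Dal Maso and Mosco \cite{DM}. The radii in
Proposition \ref{prop:Thin} are P\'olya peaks. Since Section \ref{sec:Truncation} argues
by compactness, it gives no explicit value for the constant in Theorem
\ref{thm:Main}(i).

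For smooth domains, the exact order $n^{-1/2}$ for discretely killed diffusions is due to
Gobet and Menozzi \cite{GM}. Theorem \ref{thm:Killing} gives a lower bound of that order
for Brownian motion with no assumption on the boundary.

In the plane, Theorem \ref{thm:Harmonic} follows from Wolff's theorem that harmonic
measure is carried by a set of $\sigma$-finite length \cite{Wolff1}, which refines
\cite{JW}. In higher dimensions the Hausdorff dimension of harmonic measure is at most
$d-b_d$ for some $b_d > 0$ \cite{Bourgain,BG}, but it can exceed $d-1$ \cite{Wolff2}.
Bounds on Hausdorff dimension therefore cannot produce the threshold $\frac34$ when
$d \geq 3$. Theorem \ref{thm:Harmonic} says that the bound $d-1$ does survive for the
lower correlation dimension. Condition \eqref{eqtn:Flat} expresses that $\nabla v$
vanishes on its own Riesz measure, so Theorem \ref{thm:Rigidity} is related to the study
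of reflectionless measures \cite{JN}. We do not know of an earlier statement of it.

\begin{thebibliography}{99}

\bibitem{APR} L. Ambrosio, A. C. Ponce and R. Rodiac, \emph{Critical weak-$L^p$
differentiability of singular integrals}, Rev. Mat. Iberoam. 36 (2020), 2033--2072.

\bibitem{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory},
Springer, 2001.

\bibitem{ABA} P. Auscher and B. Ben Ali, \emph{Maximal inequalities and Riesz transform
estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials},
Ann. Inst. Fourier 57 (2007), 1975--2013.

\bibitem{BG} M. Badger and A. Genschaw, \emph{Lower bounds on Bourgain's constant for
harmonic measure}, arXiv:2205.15101.

\bibitem{Bailey} J. Bailey, \emph{The Kato square root problem for divergence form
operators with potential}, arXiv:1812.10196.

\bibitem{BGSL} S. Becker, N. Galke, R. Salzmann and L. van Luijk, \emph{Convergence
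rates for the Trotter splitting for unbounded operators}, arXiv:2407.04045.

\bibitem{Bourgain} J. Bourgain, \emph{On the Hausdorff dimension of harmonic measure in
higher dimension}, Invent. Math. 87 (1987), 477--483.

\bibitem{Cowling} M. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. 117
(1983), 267--283.

\bibitem{DM} G. Dal Maso and U. Mosco, \emph{Wiener's criterion and
$\Gamma$-convergence}, Appl. Math. Optim. 15 (1987), 15--63.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and
Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GM} E. Gobet and S. Menozzi, \emph{Exact approximation rate of killed
hypoelliptic diffusions using the discrete Euler scheme}, Stochastic Process. Appl. 112
(2004), 201--223.

\bibitem{Helffer} B. Helffer, \emph{Around the transfer operator and the Trotter--Kato
formula}, Oper. Theory Adv. Appl. 78 (1995), 161--174.

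\bibitem{INZ} T. Ichinose, H. Neidhardt and V. A. Zagrebnov, \emph{Trotter--Kato product
formula and fractional powers of self-adjoint generators}, J. Funct. Anal. 207 (2004),
33--57.

\bibitem{ITak} T. Ichinose and S. Takanobu, \emph{Estimate of the difference between the
Kac operator and the Schr\"odinger semigroup}, Comm. Math. Phys. 186 (1997), 167--197.

\bibitem{IT} T. Ichinose and Hideo Tamura, \emph{The norm convergence of the
Trotter--Kato product formula with error bound}, Comm. Math. Phys. 217 (2001), 489--502.

\bibitem{ITTZ} T. Ichinose, Hideo Tamura, Hiroshi Tamura and V. A. Zagrebnov, \emph{Note
on the paper ``The norm convergence of the Trotter--Kato product formula with error
bound'' by Ichinose and Tamura}, Comm. Math. Phys. 221 (2001), 499--510.

\bibitem{JN} B. Jaye and F. Nazarov, \emph{Reflectionless measures for
Calder\'on--Zygmund operators I: general theory}, J. Anal. Math. 135 (2018), 599--638.

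\bibitem{JW} P. W. Jones and T. H. Wolff, \emph{Hausdorff dimension of harmonic measures
in the plane}, Acta Math. 161 (1988), 131--144.

\bibitem{Kato} T. Kato, \emph{Trotter's product formula for an arbitrary pair of
self-adjoint contraction semigroups}, in Topics in Functional Analysis, Academic Press,
1978, 185--195.

\bibitem{NSZ} H. Neidhardt, A. Stephan and V. A. Zagrebnov, \emph{Operator-norm
convergence of the Trotter product formula on Hilbert and Banach spaces: a short survey},
arXiv:2002.04483.

\bibitem{NZ1} H. Neidhardt and V. A. Zagrebnov, \emph{Fractional powers of self-adjoint
operators and Trotter--Kato product formula}, Integral Equations Operator Theory 35
(1999), 209--231.

\bibitem{NZ2} H. Neidhardt and V. A. Zagrebnov, \emph{Trotter--Kato product formula and
operator-norm convergence}, Comm. Math. Phys. 205 (1999), 129--159.

\bibitem{Rogava} D. L. Rogava, \emph{Error bounds for Trotter-type formulas for
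self-adjoint operators}, Funct. Anal. Appl. 27 (1993), 217--219.

\bibitem{Simon} B. Simon, \emph{Maximal and minimal Schr\"odinger forms}, J. Operator
Theory 1 (1979), 37--47.

\bibitem{Tamura} Hiroshi Tamura, \emph{A remark on operator-norm convergence of
Trotter--Kato product formula}, Integral Equations Operator Theory 37 (2000), 350--356.

\bibitem{Wolff1} T. H. Wolff, \emph{Plane harmonic measures live on sets of
$\sigma$-finite length}, Ark. Mat. 31 (1993), 137--172.

\bibitem{Wolff2} T. H. Wolff, \emph{Counterexamples with harmonic gradients in $\R^3$},
in Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton Univ. Press, 1995,
321--384.

\end{thebibliography}

\end{document}
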